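\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cW}{{\cal W}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Tor}{{\rm Tor}\,}
\newcommand{\vol}{{\rm vol}}
\begin{document}

\begin{center}
{\Large\bf The Normalized Membrane Instanton Superpotential and Higher
$F$-Terms in $M$-Theory on $G_2$-Holonomy Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Building on \cite{HM,Misra,BWres}, we evaluate, with its absolute normalization, the $F$-term generated by an $M2$ brane of tension $T$ wrapped once on a smooth associative 3-cycle $\Sigma$ of arbitrary topology. For a rigid rational homology sphere the superpotential has modulus $(T/8\pi^2)\,|H_1(\Sigma,{\bf Z})|\,e^{-T\vol(\Sigma)}$. This determines the constant that Harvey and Moore left open. For $b_1(\Sigma)>0$ there is no superpotential. One finds instead an $F$-term that begins with $2b_1(\Sigma)$ gaugino superfields, which we obtain in closed form. The formula extends to all compact families of such cycles, including singular and obstructed families. Its normalization agrees with the Schwinger computation of Gopakumar and Vafa and with the type IIA flux superpotential. It is also the only normalization for which the superpotential can be continuous when two instantons cross.
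\end{abstract}

\section{Introduction}

In $M$-theory on a smooth $G_2$-holonomy manifold $X$ without flux, the superpotential comes from Euclidean $M2$ branes on associative 3-cycles. Using the prescription of \cite{BBS}, Harvey and Moore \cite{HM} showed that a rigid rational homology sphere $\Sigma$ contributes a multiple of $|H_1(\Sigma,{\bf Z})|$ times the classical exponential. They associated the remaining constant with bulk supergravity determinants and left it undetermined. They also left open the contribution of cycles with more fermion zero modes.

Misra \cite{Misra} wrote the amplitude as a ratio of three functional determinants and proposed to use it for non-rigid cycles too, with a 3-torus as the example. He suggested that the prefactor might then involve the torsion of $H_1(\Sigma,{\bf Z})$ and an analog of Witten's arithmetic genus condition \cite{Wnp}. He also anticipated a connection with the Schwinger computation of \cite{GV}. Beasley and Witten \cite{BWres} later showed that a smooth family of membranes contributes in proportion to its Euler characteristic.

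More is known in neighboring settings. Higher-genus worldsheet instantons generate higher $F$-terms \cite{BWnew}, and $D2$ instantons with $b_1=1$ can correct gauge couplings \cite{ABLS}. The superpotential of a rigid $D$-instanton in a type II orientifold has been normalized in terms of annulus and M\"obius amplitudes \cite{AFKSS}. In $AdS_4$ backgrounds, $M2$-brane determinants reproduce field theory prefactors \cite{BGT,Kur,BGPS}. To our knowledge, neither the normalization nor the amplitude for general $\Sigma$ has been derived for $G_2$ holonomy. We derive both here.

Let $\Phi$ be the $G_2$ three-form, and normalize $C$ so that the membrane couples through $e^{i\int C}$. We set
\begin{equation}
\cC=C+iT\Phi,\qquad Z=\int_\Sigma\cC,\qquad 2\kappa_{11}^2T^3=4\pi^2 .
\end{equation}
Harmonic two-forms $\omega_I$ on $X$ give gauge fields through $C\supset A^I\wedge\omega_I$, with field strength superfields $W^I_\alpha$. We use the superspace conventions of \cite{WB}, so that $\int d^2\theta\,\theta\theta=1$. The $F$-terms are written $\int d^4x\,d^2\theta\,\cW$, with lengths measured in the eleven-dimensional metric. For $b=b_1(\Sigma)$ and a basis $e_1,\dots,e_b$ of $H^1(\Sigma,{\bf Z})$, define
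\begin{equation}
W_{(a)\alpha}=W^I_\alpha\int_\Sigma e_a\wedge\omega_I,\qquad
W_{(a)}^2=W_{(a)}^\alpha W_{(a)\alpha}.
\end{equation}
Our result is that a compact connected component $\cM$ of the space of smooth embedded associatives contributes
\begin{equation}\label{main}
\boxed{\ \cW_\cM\doteq\frac{T}{8\pi^2}\;n(\cM)\;|\Tor H_1(\Sigma,{\bf Z})|\;
\Bigl(\prod_{a=1}^{b}\frac{W_{(a)}^2}{2T}\Bigr)\;e^{iZ+c(\Sigma)}\ }
\end{equation}
Here $\Sigma$ is any member of $\cM$, and $\doteq$ means equality up to a constant phase. The integer $n(\cM)$ is defined in (\ref{nM}) and is $\pm1$ for a rigid cycle. The term $c(\Sigma)$, defined in (\ref{cS}), is a topological invariant quadratic in $W_\alpha$. It does not affect the leading term, and it is determined modulo redefinitions of the moduli.

The derivation is semiclassical and has three physical inputs. These are the instanton prescription of \cite{BBS,HM}, the holomorphy of $F$-terms and, for families, invariance under supersymmetry-exact deformations as in \cite{BWres}.

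Section {\bf 2} obtains the leading term of (\ref{main}) for a rigid cycle of any topology. Section {\bf 3} finds the higher orders in $W_\alpha$, and Section {\bf 4} treats non-rigid cycles. In Section {\bf 5} we compare with earlier work and test the normalization in three independent ways. Section {\bf 6} discusses what remains open. The gaugino vertex is derived in the appendix.

\section{Evaluation of the membrane instanton amplitude}

We first explain why a one-loop calculation is enough. The K\"ahler potential \cite{BWflux} and the four-dimensional Planck mass are
\begin{equation}\label{K}
K=-3\log\frac{T^{7/3}\vol(X)}{2\pi^2},\qquad M_P^2=\frac{T^3\vol(X)}{2\pi^2}.
\end{equation}
The factor $M_P^3e^{K/2}$, which converts holomorphic couplings into physical ones, is therefore the constant $T$. So the coefficient of each monomial in $W_\alpha$ in $\cW$ is holomorphic in the moduli. Under a shift of $C$ by a closed form $\delta C$, a term of membrane charge $[\Sigma]$ is multiplied by $\exp(i\int_\Sigma\delta C)$. Its coefficient is thus a constant times $e^{iZ}$, and the constant can be read off at large volume.

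Equivalently, we fix the geometry and send $T\to\infty$, keeping the constant background $W_\alpha/\sqrt T$ fixed and $\bar W_{\dot\alpha}=0$. The membrane fluctuations are of order $T^{-1/2}$. By (\ref{Psi}), so is the background gravitino $\Psi$. A term of degree $k$ in these fields is of order $T^{1-k/2}$, so only the quadratic action survives.

Bulk fluctuations couple to the membrane with strength $T\kappa_{11}\sim T^{-1/2}$. The bulk determinants therefore tend to those of the vacuum, and they cancel in normalized correlators. The $R^4$ correction changes the metric at order $T^{-2}$ and the instanton action at order $T^{-1}$. The one bulk effect that survives is the response of the bosonic background at second order in $\Psi$. It multiplies the amplitude by $1+O(W^2/T)$ and is computed in Section {\bf 3}.

The supermembrane action \cite{BST} is expanded in \cite[Section 4]{HM}, using
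\begin{equation}\label{Pi}
\Pi^A=e^A-i\bar\Theta\Gamma^A(\nabla\Theta+\Psi)+\dots
\end{equation}
After $\kappa$-symmetry is fixed, the volume term and the Wess--Zumino term contribute equally to the fermion bilinears. Suppressing the constant phase of each fermionic term, here and below, one has
\begin{equation}\label{SF}
S_F=2T\int_\Sigma\bar\Theta\Gamma^i\nabla_i\Theta+2T\int_\Sigma\bar\Theta\Gamma^i\Psi_i .
\end{equation}

Take $\Gamma^\mu=\gamma^\mu\otimes1$ and $\Gamma^m=\gamma_5\otimes i\gamma^m$, with $\gamma^m$ real and antisymmetric. Let $\eta$ be the real parallel spinor of unit length on $X$, so that
\begin{equation}\label{cross}
\gamma_m\gamma_n\eta=-\delta_{mn}\eta+\Phi_{mnp}\gamma_p\eta .
\end{equation}
Let $i,j$ label directions tangent to $\Sigma$, and $r$ those normal to $\Sigma$ in $X$. The matrix $\gamma_{123}$ is $-1$ on $\eta$ and $\gamma^i\eta$, and $+1$ on $\gamma^r\eta$. The gauge condition $(\gamma_5\otimes\gamma_{123})\Theta=-\Theta$ is solved by
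\begin{equation}\label{Theta}
\Theta=\theta\otimes\eta+\chi_i\otimes\gamma^i\eta+\nu_r\otimes\gamma^r\eta ,
\end{equation}
where $\theta^\alpha$ and $\chi^\alpha_i$ are left-handed and $\nu^{\dot\alpha}_r$ is right-handed.

The normalization of $\theta$ matters. For $\Theta=(\theta,\bar\theta)\otimes\eta$, (\ref{Pi}) gives
\begin{equation}
\Pi^\mu=dx^\mu-i(\theta\sigma^\mu d\bar\theta-d\theta\,\sigma^\mu\bar\theta).
\end{equation}
Up to a sign convention, this is the invariant one-form of the superspace of \cite{WB}. Hence the constant mode of $\theta$ in (\ref{Theta}) is the superspace coordinate, with no rescaling.

Put $\psi^\alpha=(\theta^\alpha,\chi^\alpha)\in\Omega^0(\Sigma)\oplus\Omega^1(\Sigma)$. By (\ref{cross}), $\gamma^i\nabla_i$ acts on $\psi$ and $\nu$ through the self-adjoint operators
\begin{equation}
L(\theta,\chi)=(d^\dagger\chi,\ d\theta+*d\chi),\qquad
(D\nu)_{r'}=\Phi_{irr'}\nabla_i\nu_r ,
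\end{equation}
and $L^2=\Delta_0\oplus\Delta_1$. Let $x^\mu$ be the position of the membrane in ${\bf R}^4$, and $y$ its normal displacement in $X$. The second variation of the volume in $y$ is $\|Dy\|^2$ \cite{McL}. Writing $\omega_\alpha=W^I_\alpha\omega_I$ and using the vertex (\ref{vertex}), the quadratic action is
\begin{equation}\label{S2}
S_2=\frac T2\bigl(\|dx\|^2+\|Dy\|^2\bigr)
+4T\langle\psi^1,L\psi^2\rangle+4T\langle\nu^{\dot1},D\nu^{\dot2}\rangle
+2\int_\Sigma\chi^\alpha\wedge\omega_\alpha .
\end{equation}
The coefficient $4T$ arises because $\epsilon_{\alpha\beta}\langle\psi^\alpha,L\psi^\beta\rangle=\pm2\langle\psi^1,L\psi^2\rangle$. The pairs $(x,\psi)$ and $(y,\nu)$ are the Rozansky--Witten and McLean multiplets of \cite{HM}. We call $\Sigma$ rigid if $\ker D=0$, whatever the value of $b$, and we assume this until Section {\bf 4}.

We now fix the measure. Expand each field in orthonormal eigenmodes. An ultralocal measure assigns
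\begin{equation}\label{measure}
\mu\sqrt{\frac{T}{2\pi}}\;dx_n\qquad{\rm and}\qquad\frac{d\psi_n^1\,d\psi_n^2}{4T\mu'}
\end{equation}
to each bosonic mode and each pair of fermionic modes, with arbitrary constants $\mu,\mu'$. We use $\zeta$-function regularization. The total power of either constant is then a sum of terms $\zeta(0)+\dim\ker$ for Laplace-type operators. Each term is the coefficient of $t^0$ in a heat trace. On a closed 3-manifold only odd powers of $t^{1/2}$ occur \cite{Gilkey}. So $\mu$ and $\mu'$ drop out, and we set them to one.

Nor can a local counterterm change the modulus of the answer. Among terms that grow with the size of $\Sigma$, holomorphy allows only $T\vol(\Sigma)$, with $T$ the physical tension. A scale-independent term has three derivatives. When built from curvatures and the second fundamental form, it has an odd number of indices. The normal $SO(8)$ indices must be even in number, so the term contains $\epsilon^{ijk}$. It is then odd under orientation reversal and contributes only a phase.

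The $y$ and $\nu$ integrals give $\det D/|\det D|$. The phase of the fermion determinant is meaningful only in combination with $e^{i\int C}$ \cite{Wflux,HM}. We shall need only that it changes sign when an eigenvalue of $D$ crosses zero. The nonzero modes of $x$ and $\psi$ give
\begin{equation}\label{ratio}
\frac{|\det' L|}{(\det'\Delta_0)^2}=\frac{(\det'\Delta_1)^{1/2}}{(\det'\Delta_0)^{3/2}},
\end{equation}
which is the Ray--Singer torsion, as observed in \cite{RW,HM}.

Let $R_k$ be the covolume of the lattice of integral harmonic $k$-forms in the $L^2$ metric. The Cheeger--M\"uller theorem \cite{Cheeger,Muller} states that
\begin{equation}
\prod_{k}({\det}'\Delta_k)^{(-1)^{k+1}k/2}
=\prod_k\Bigl(\frac{R_k}{|\Tor H^k(\Sigma,{\bf Z})|}\Bigr)^{(-1)^k}.
\end{equation}
Take the $e_a$ harmonic, and put $V=\vol(\Sigma)$ and $\cG_{aa'}=\langle e_a,e_{a'}\rangle$. Then $R_0=R_3^{-1}=V^{1/2}$ and $R_1=R_2^{-1}=(\det\cG)^{1/2}$. The only torsion is $\Tor H^2\cong\Tor H_1$. Since $\Delta_k$ and $\Delta_{3-k}$ have the same spectrum,
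\begin{equation}\label{CM}
\frac{(\det'\Delta_1)^{1/2}}{(\det'\Delta_0)^{3/2}}=|\Tor H_1(\Sigma,{\bf Z})|\;\frac{\det\cG}{V}.
\end{equation}

The zero modes are the constants $x^\mu$ and $\theta^\alpha$, together with $\chi^\alpha=\xi^{a\alpha}e_a$. Since $\theta\theta=\pm2\theta^1\theta^2$, we have $d\theta^1d\theta^2\doteq2\,d^2\theta$. Thus (\ref{measure}) gives the zero-mode measure
\begin{equation}\label{zm}
\Bigl(\frac{TV}{2\pi}\Bigr)^2d^4x\;\cdot\;\frac{d^2\theta}{2TV}\;\cdot\;
\frac1{\det\cG}\prod_{a=1}^b\frac{d\xi^{a1}d\xi^{a2}}{4T}.
\end{equation}
The broken supersymmetries fix the dependence on $\theta$: they promote $Z$ and $W_\alpha$ to chiral superfields. The $\xi$'s occur in (\ref{S2}) only through $2\xi^{a\alpha}W_{(a)\alpha}$. For each $a$,
\begin{equation}\label{xi}
\int\frac{d\xi^{a1}d\xi^{a2}}{4T}\,e^{-2\xi^{a\alpha}W_{(a)\alpha}}
\doteq\frac{W_{(a)1}W_{(a)2}}{T}\doteq\frac{W_{(a)}^2}{2T}.
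\end{equation}

When (\ref{CM}), (\ref{zm}) and (\ref{xi}) are combined, both $V$ and $\det\cG$ cancel, as holomorphy requires. We obtain
\begin{equation}\label{rigid}
\cW_\Sigma\doteq\frac{T}{8\pi^2}\,|\Tor H_1(\Sigma,{\bf Z})|\,
\Bigl(\prod_{a=1}^b\frac{W_{(a)}^2}{2T}\Bigr)\,e^{iZ}\,\bigl(1+O(W^2/T)\bigr).
\end{equation}
For $b=0$, the superpotential in four-dimensional Planck units, with the K\"ahler potential (\ref{K}), is therefore
\begin{equation}\label{W4}
\Delta W\doteq\frac{|H_1(\Sigma,{\bf Z})|}{8\pi^2}\;\exp\Bigl(i\int_\Sigma C-T\vol(\Sigma)\Bigr).
\end{equation}

\section{Higher orders in the gaugino superfields}

By the power counting above, the last factor of (\ref{rigid}) is the exponential of two terms quadratic in $W_\alpha$. One comes from the bulk and the other from the nonzero modes of $\chi$.

When all Kaluza--Klein modes of $\cC$ are kept as chiral fields, the classical $F$-terms are \cite{BWflux,BBGLR}
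\begin{equation}\label{bulk}
\cW_{\rm bulk}=\frac{T}{8\pi^2}\int_X\Bigl(\frac12\,\cC\wedge d\cC+i\,\cC\wedge\Omega\Bigr),
\qquad \Omega=\frac{\omega^\alpha\wedge\omega_\alpha}{2T}.
\end{equation}
The modulus of the first coefficient is fixed in \cite{BWflux} by the tension of $M5$-brane domain walls, and its phase is a choice of phase for $\theta$. The second term is $\frac14f_{IJ}W^IW^J$. Since $*\omega_I=-\Phi\wedge\omega_I$, it has ${\rm Re}\,f_{IJ}=(T/4\pi^2)\int\omega_I\wedge*\omega_J$. This agrees with the reduction of the kinetic term $-(T/8\pi^2)\int dC\wedge*dC$.

The cohomology class of $\Omega$ is proportional to the derivative of (\ref{bulk}) with respect to the massless moduli. One-instanton terms proportional to it can be removed by redefining those moduli. In this section we work modulo such terms, so we may write $\Omega=dB$. The massive modes obey $d\cC=-i\Omega$, which shifts $\cC$ by $-iB$. This multiplies the amplitude by $\exp\int_\Sigma B$. Adding a closed form to $B$ amounts to another redefinition of the moduli.

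On the membrane, the product in (\ref{rigid}) annihilates every $W_{(a)\alpha}$, because each has only two anticommuting components. We may therefore treat $\omega_\alpha|_\Sigma$ as exact, say $\omega_\alpha|_\Sigma=d\rho_\alpha$. It couples only to the coexact part of $\chi$, on which $L=*d$. Completing the square in (\ref{S2}) gives the exponent
\begin{equation}\label{wv}
\frac{2^2}{4T}\int_\Sigma\rho_1\wedge d\rho_2\ \doteq\ \frac1{2T}\int_\Sigma\rho^\alpha\wedge d\rho_\alpha .
\end{equation}
The total exponent is thus $\int_\Sigma(B+u\,\rho^\alpha\wedge d\rho_\alpha/2T)$, where $u$ is a universal constant with $|u|=1$.

We fix the phase of $u$ by holomorphy, which forbids any dependence of this exponent on the metric. A change of metric moves $\Sigma$ by an isotopy and changes the harmonic forms by $\omega_\alpha\to\omega_\alpha+d\tau_\alpha$. Under the isotopy, both $\int_\Sigma B$ and the right side of (\ref{wv}) change by the integral of $\Omega$ over the swept 4-chain. Under the change of forms, both change by $\int_\Sigma(2\tau^\alpha\wedge\omega_\alpha+\tau^\alpha\wedge d\tau_\alpha)/2T$. These variations cancel identically only for $u=-1$. The last factor of (\ref{rigid}) is therefore $e^{c(\Sigma)}$, with
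\begin{equation}\label{cS}
c(\Sigma)=\int_\Sigma\Bigl(B-\frac{\rho^\alpha\wedge d\rho_\alpha}{2T}\Bigr).
\end{equation}
The equality $|u|=1$ was computed, not imposed. It checks the coefficients in (\ref{S2}) against those in (\ref{bulk}).

\section{Non-rigid 3-cycles}

Let $\cM$ be a compact connected component of the space of smooth embedded associatives. We do not assume that $\cM$ is a manifold, or that the zero modes of $D$ are unobstructed.

Near $\cM$, the associatives are the critical points of a locally defined functional $\cF$, with $d\cF(y)=\pm\int_\Sigma\iota_y{*\Phi}$. We choose the sign so that the Hessian is $D$. The two unbroken supercharges act by $\bar Q_{\dot\alpha}y\propto\nu_{\dot\alpha}$ and $\bar Q_{\dot\alpha}\nu_{\dot\beta}\propto\epsilon_{\dot\alpha\dot\beta}\nabla\cF$. For a function $h$ on the space of cycles, adding a multiple of $\bar Q_{\dot1}\bar Q_{\dot2}h$ to the action replaces $\cF$ by $\cF+h$ and leaves the amplitude unchanged. We use this to reduce to the rigid case.

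Choose three-forms $\beta_1,\dots,\beta_N$ on $X$ such that the differentials of $h_k=\int_\Sigma\beta_k$ span the dual of $\ker D$ at every point of $\cM$. This is possible because $\cM$ is compact and every nonzero normal field $y$ has $\int_\Sigma\iota_yd\beta\neq0$ for some $\beta$. Consider
\begin{equation}\label{pert}
d\Bigl(\cF+\sum_ks_kh_k\Bigr)=0,\qquad s\in{\bf R}^N .
\end{equation}
Since $D$ is self-adjoint, the linearization of (\ref{pert}) in $(y,s)$ is surjective along $\cM$. The solutions near $\cM\times\{0\}$ thus form an $N$-manifold, which projects properly to a small ball in ${\bf R}^N$. By Sard's theorem, for generic small $s$ there are finitely many solutions $\Sigma_j$, each with invertible Hessian.

Attach to $\Sigma_j$ the sign $\varepsilon_j$ of the determinant of its Hessian, with relative signs given by spectral flow (compare \cite{Joyce}). Around a closed loop, the spectral flow equals modulo 2 the integral of $p_1(X)/2$ over the swept 4-cycle \cite{Wflux}. This class is even on a spin 7-manifold \cite[footnote 2]{HM}. So the signs are well defined up to one overall choice, and they orient the $N$-manifold. The integer
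\begin{equation}\label{nM}
n(\cM)=\sum_j\varepsilon_j
\end{equation}
is the degree of the projection, and hence does not depend on $s$. It does not depend on the $\beta_k$ either, since any two choices are contained in their union.

Now take $T\to\infty$ at fixed generic $s$, and then $s\to0$. At $\Sigma_j$ the $y$ and $\nu$ integrals are governed by the same Hessian, and they give $\varepsilon_j$. The other factors tend to those of Sections {\bf 2} and {\bf 3}, evaluated at a point of $\cM$. These factors are isotopy invariants. In particular, a change of the basis $e_a$ multiplies $\prod_aW_{(a)}^2$ by the square of its determinant, which is one. They are therefore the same for every $j$, and summing over $j$ gives (\ref{main}).

If $\cM$ is smooth with tangent space $\ker D$, then (\ref{nM}) counts the critical points of a Morse function on $\cM$. This gives $n(\cM)=\pm\chi(\cM)$, as in \cite{BWres}. If $\cM$ is a single obstructed cycle, eliminating the nonzero modes reduces $\cF$ to a function $f$ on $\ker D$. In that case $n(\cM)=\pm\deg\nabla f$, which in general differs from $\pm\chi(\cM)=\pm1$.

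The product in (\ref{main}) is nonzero exactly when the $W_{(a)}$ are linearly independent. By Poincar\'e duality on $\Sigma$, the leading term of (\ref{main}) is therefore nonzero if and only if
\begin{equation}\label{crit}
n(\cM)\neq0\qquad{\rm and}\qquad H_2(\Sigma,{\bf R})\to H_2(X,{\bf R})\ \hbox{is injective}.
\end{equation}
It is a superpotential for $b=0$, a correction to the gauge kinetic function for $b=1$, and a higher $F$-term for $2\le b\le b_2(X)$.

\section{Comparison with earlier work and independent checks}

Equation (\ref{W4}) is the formula of \cite{HM} with its constant supplied. With zero modes removed, the ratio of fermionic to bosonic determinants considered in \cite{Misra} has modulus (\ref{CM}). This confirms the suggestion made there about the torsion of $H_1$, and (\ref{crit}) is the requested analog of the arithmetic genus condition.

One conclusion of \cite{Misra} has to be changed. For the flat torus in ${\bf R}^4\times T^3$, $\Delta_1$ is three copies of $\Delta_0$. The ratio (\ref{ratio}) is then exactly one, and no bosonic determinant is left over. But $b=3$, so there is no superpotential. If ${\bf R}^4$ is replaced by $K3$, then $\cM=K3$ and $n(\cM)=\pm24$. The leading $F$-term is then $(3/8\pi^2T^2)\,W_{(1)}^2W_{(2)}^2W_{(3)}^2\,e^{iZ}$.

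We now test the normalization against three computations that do not use the membrane measure.

\medskip
{\it The Schwinger computation.} Let $X=Y\times S^1$, where $Y$ is a Calabi--Yau three-fold containing a rational curve $S$ with normal bundle ${\cal O}(-1)\oplus{\cal O}(-1)$. Then $\Sigma=S\times S^1$ is a rigid associative \cite{CHNP} with $b=1$, and $W_{(1)}=Q_IW^I$ with $Q_I=\int_S\omega_I$. Equation (\ref{main}) predicts the leading term $W_{(1)}^2e^{iZ}/16\pi^2$.

On the other hand, a membrane on $S$ is a five-dimensional hypermultiplet of charges $Q_I$ \cite{GV}. Its Kaluza--Klein modes have masses proportional to $|Z+2\pi l|$, $l\in{\bf Z}$. A four-dimensional hypermultiplet of mass $m$ shifts ${\rm Re}\,f_{IJ}$ by $-(Q_IQ_J/4\pi^2)\log m$. Up to terms constant or linear in ${\rm Im}\,Z$, one has $\sum_l\log|Z+2\pi l|=\log|1-e^{iZ}|$. Hence
\begin{equation}\label{Schw}
\frac14\,\delta f_{IJ}W^IW^J=\frac{W_{(1)}^2}{16\pi^2}\sum_{n\ge1}\frac{e^{inZ}}{n}.
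\end{equation}
The term $n=1$ agrees with our prediction. The higher terms agree as well if (\ref{main}) is applied to the $n$-fold cover of $\Sigma$ and divided by the order $n$ of its deck group.

The same example tests the obstructed case. Let $S$ instead have normal bundle ${\cal O}\oplus{\cal O}(-2)$ and deformation space $w^k=0$. On $S^1$-invariant cycles, $\cF$ is the real part of a constant times the chain integral of the holomorphic three-form. So $f={\rm Re}\,w^{k+1}$ in a suitable coordinate. Its gradient is proportional to $\bar w^k$, which gives $|n(\cM)|=k$ although $\cM$ is a point. Such a curve indeed counts as $k$ hypermultiplets \cite{BKL}.

\medskip
{\it The flux superpotential.} Consider type IIA theory with $N$ units of two-form flux through a rigid rational curve of complexified size $t\sim t+1$. The curve lifts to the rigid associative $S^3/{\bf Z}_N$ \cite{AMV}, with $e^{iZ}\doteq e^{2\pi it}$.

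The flux superpotential is proportional to an integer combination of the periods $1,t,\partial_tF_0,\dots$, in which $\partial_tF_0$ has coefficient $N$ \cite{Vafa}. The coefficient of the period $1$ jumps by one across an unwrapped membrane. That domain wall has tension $T=2|\Delta\cW|$, so the constant of proportionality has modulus $T/2$. The instanton part of $F_0$ is $(2\pi i)^{-3}\sum_ne^{2\pi int}/n^3$. It gives
\begin{equation}\label{flux}
\cW\doteq\frac T2\,\frac{N}{(2\pi)^2}\sum_{n\ge1}\frac{e^{2\pi int}}{n^2}.
\end{equation}
The term $n=1$ has coefficient $NT/8\pi^2$. This agrees with (\ref{main}), because $|H_1(S^3/{\bf Z}_N,{\bf Z})|=N$.

\medskip
{\it Crossing instantons.} This test uses no duality. Let $\Sigma_1$ and $\Sigma_2$ be disjoint rigid rational homology spheres. Write their contributions as $Aw_j\exp(i\int_{\Sigma_j}\cC)$, with $|w_j|=|H_1(\Sigma_j,{\bf Z})|$, and treat $A>0$ as unknown.

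Add these terms to (\ref{bulk}) at $W_\alpha=0$. They act as sources for the massive modes of $\cC$. Let $\delta_j$ be the current dual to $\Sigma_j$, and let $d^{-1}=d^\dagger\Delta^{-1}$ on the complement of the harmonic forms. The solution is
\begin{equation}
\delta\cC=-\frac{8\pi^2iA}{T}\sum_jw_je^{iZ_j}\,d^{-1}\delta_j .
\end{equation}
Substituting it back produces the cross term
\begin{equation}\label{link}
\cW_{12}=\frac{8\pi^2A^2}{T}\;w_1w_2\,\ell_{12}\;e^{i(Z_1+Z_2)},\qquad
\ell_{12}=\int_{\Sigma_1}d^{-1}\delta_2 .
\end{equation}

The linking integral $\ell_{12}$ varies smoothly while the cycles are disjoint. It jumps by $\pm1$ when they pass through each other, which happens in real codimension one in the moduli. At a generic crossing, an associative connected sum $\Sigma_1\#\Sigma_2$ appears on one side of the wall. This is the Joyce--Nordstr\"om crossing \cite{Joyce}, for which the gluing is carried out in \cite{Bera}.

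The order of $H_1$ is multiplicative under connected sums. The new instanton therefore changes the coefficient of $e^{i(Z_1+Z_2)}$ by an amount of modulus $A|w_1w_2|$. The two jumps can cancel only if
\begin{equation}
\frac{8\pi^2A^2}{T}=A,\qquad\hbox{that is,}\qquad A=\frac{T}{8\pi^2}.
\end{equation}
This is the value found in Section {\bf 2}. Joyce \cite{Joyce} included linking numbers in his conjectural count of associatives precisely to cancel this jump. Equation (\ref{link}) shows that eleven-dimensional supergravity generates such a term, with the strength that he needs.

\section{Conclusions and Discussion}

Equation (\ref{main}) gives, with its normalization, the $F$-term of any compact family of smooth singly wrapped membranes. Apart from the classical action, it depends only on topological data and the membrane tension. The constant $T/8\pi^2$ can be computed because the one-loop measure on a 3-manifold has no scale anomaly, and because the bulk determinants cancel against those of the vacuum.

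Three limitations remain. First, we have not evaluated the constant phase of each component. It is defined by the prescription of \cite{Wflux,HM}, and it is needed in order to add different components in one homology class. For the same reason, the checks in Section {\bf 5} compare absolute values.

Second, $\cM$ may be singular but the cycles themselves must be smooth. A family in which $\Sigma$ degenerates may receive further contributions from the singular members.

Third, we have not proved the general $1/n^2$ law for multiple wrappings conjectured in \cite{Misra}. When $n$ divides $N$, the lens space $S^3/{\bf Z}_N$ has a smooth $n$-fold cover. Dividing by the order of its deck group, as in \cite{Joyce}, gives it the weight $(N/n)/n$, which is the size of the $n$-th term of (\ref{flux}). For other $n$ there is no smooth connected cover. Those terms involve branched or coincident membranes, which lie outside the expansion used here.

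\appendix
\section*{Appendix: The gaugino vertex}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Here we obtain the last term of (\ref{S2}). The gaugino $\lambda^I\doteq W^I|_{\theta=0}$ enters the gravitino as \cite{HM}
\begin{equation}
\Psi_m=v\,\omega_{I\,mp}\;\lambda^I\otimes\gamma^p\eta ,
\end{equation}
and we must find the constant $v$. The supersymmetry variation of $C$ is the term linear in $\Theta$ in the super three-form of \cite[Section 4]{HM}, with $\Theta$ replaced by the parameter $\epsilon$:
\begin{equation}
\delta C_{MNP}\doteq T\,\bar\epsilon\,\bigl(\Gamma_{MN}\Psi_P+\Gamma_{NP}\Psi_M+\Gamma_{PM}\Psi_N\bigr).
\end{equation}
Take $\epsilon=\bar\zeta\otimes\eta$, with $\bar\zeta$ right-handed. Using $\eta^T\gamma_m\gamma_p\eta=-\delta_{mp}$, the terms containing $\Psi_m$ and $\Psi_n$ are equal, and
\begin{equation}
\delta C_{\mu mn}\doteq2Tv\;\omega_{I\,mn}\;\bar\zeta\bar\sigma_\mu\lambda^I .
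\end{equation}
Now $C_{\mu mn}=A^I_\mu\,\omega_{I\,mn}$, and in the conventions of \cite{WB} one has $\delta A_\mu\doteq\bar\zeta\bar\sigma_\mu\lambda$. Hence $v\doteq1/2T$, and
\begin{equation}\label{Psi}
\Psi_m\doteq\frac1{2T}\,\omega_{I\,mp}\;W^I\otimes\gamma^p\eta .
\end{equation}

Insert this into the second term of (\ref{SF}). By (\ref{cross}), the tangential components of a two-form $\omega$ give $\omega_{ij}\gamma^i\gamma^j\eta=2(*\omega)_k\gamma^k\eta$, where $*$ is the Hodge star of $\Sigma$. The mixed components give $\omega_{ir}\gamma^i\gamma^r\eta$, which lies in the span of the $\gamma^{r}\eta$. This part could pair only with $\nu$. It drops out because $\nu$ and $W_\alpha$ have opposite chirality. Therefore
\begin{equation}\label{vertex}
2T\int_\Sigma\bar\Theta\Gamma^i\Psi_i\doteq2\int_\Sigma\chi^\alpha\wedge\omega_I\,W^I_\alpha .
\end{equation}

\begin{thebibliography}{99}
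\bibitem{HM} J.~A.~Harvey and G.~Moore, {\it Superpotentials and membrane instantons}, hep-th/9907026.
\bibitem{Misra} A.~Misra, {\it On the exact evaluation of the membrane instanton superpotential in $M$-theory on $G_2$-holonomy manifolds}, hep-th/0205293.
\bibitem{BWres} C.~Beasley and E.~Witten, {\it Residues and world-sheet instantons}, hep-th/0304115, Section 4.
\bibitem{BBS} K.~Becker, M.~Becker and A.~Strominger, {\it Fivebranes, membranes and non-perturbative string theory}, hep-th/9507158.
\bibitem{Wnp} E.~Witten, {\it Non-perturbative superpotentials in string theory}, hep-th/9604030.
\bibitem{GV} R.~Gopakumar and C.~Vafa, {\it M-theory and topological strings I}, hep-th/9809187.
\bibitem{BWnew} C.~Beasley and E.~Witten, {\it New instanton effects in string theory}, hep-th/0512039.
\bibitem{ABLS} N.~Akerblom, R.~Blumenhagen, D.~L\"ust and M.~Schmidt-Sommerfeld, {\it Instantons and holomorphic couplings in intersecting D-brane models}, arXiv:0705.2366.
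\bibitem{AFKSS} S.~Alexandrov, A.~H.~F{\i}rat, M.~Kim, A.~Sen and B.~Stefa\'nski, {\it D-instanton induced superpotential}, arXiv:2204.02981.
\bibitem{BGT} M.~Beccaria, S.~Giombi and A.~A.~Tseytlin, {\it Instanton contributions to the ABJM free energy from quantum M2 branes}, arXiv:2307.14112.
\bibitem{Kur} S.~A.~Kurlyand, {\it Membrane instantons and non-perturbative effects in $AdS_4/CFT_3$}, arXiv:2606.19467.
\bibitem{BGPS} P.~Benetti Genolini, J.~P.~Gauntlett, J.~Park and J.~Sparks, {\it Localizing the M-theory path integral: membrane instantons}, arXiv:2611.23369.
\bibitem{WB} J.~Wess and J.~Bagger, {\it Supersymmetry and Supergravity}, 2nd ed., Princeton University Press, 1992.
\bibitem{BWflux} C.~Beasley and E.~Witten, {\it A note on fluxes and superpotentials in M-theory compactifications on manifolds of $G_2$ holonomy}, hep-th/0203061.
\bibitem{BST} E.~Bergshoeff, E.~Sezgin and P.~K.~Townsend, {\it Supermembranes and eleven-dimensional supergravity}, Phys. Lett. B189 (1987) 75.
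\bibitem{McL} R.~C.~McLean, {\it Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998) 705.
\bibitem{Gilkey} P.~B.~Gilkey, {\it Invariance Theory, the Heat Equation and the Atiyah--Singer Index Theorem}, 2nd ed., CRC Press, 1995.
\bibitem{Wflux} E.~Witten, {\it On flux quantization in M-theory and the effective action}, hep-th/9609122.
\bibitem{RW} L.~Rozansky and E.~Witten, {\it Hyper-K\"ahler geometry and invariants of three-manifolds}, hep-th/9612216.
\bibitem{Cheeger} J.~Cheeger, {\it Analytic torsion and the heat equation}, Ann. of Math. 109 (1979) 259.
\bibitem{Muller} W.~M\"uller, {\it Analytic torsion and R-torsion of Riemannian manifolds}, Adv. Math. 28 (1978) 233.
\bibitem{BBGLR} K.~Becker, M.~Becker, S.~Guha, W.~D.~Linch III and D.~Robbins, {\it M-theory potential from the $G_2$ Hitchin functional in superspace}, arXiv:1611.03098.
\bibitem{Joyce} D.~Joyce, {\it Conjectures on counting associative 3-folds in $G_2$-manifolds}, arXiv:1610.09836.
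\bibitem{CHNP} A.~Corti, M.~Haskins, J.~Nordstr\"om and T.~Pacini, {\it $G_2$-manifolds and associative submanifolds via semi-Fano 3-folds}, arXiv:1207.4470.
\bibitem{BKL} J.~Bryan, S.~Katz and N.~C.~Leung, {\it Multiple covers and the integrality conjecture for rational curves in Calabi--Yau threefolds}, J. Algebraic Geom. 10 (2001) 549.
\bibitem{AMV} M.~Atiyah, J.~Maldacena and C.~Vafa, {\it An M-theory flop as a large $N$ duality}, hep-th/0011256.
\bibitem{Vafa} C.~Vafa, {\it Superstrings and topological strings at large $N$}, hep-th/0008142.
\bibitem{Bera} G.~Bera, {\it Deformations and desingularizations of conically singular associative submanifolds}, arXiv:2310.01741.
\end{thebibliography}

\end{document}
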